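\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SL}{{\mathcal S}\ell}
\newcommand{\DL}{{\mathcal D}\ell}
\newcommand{\lcal}{{\mathcal L}}
\newcommand{\ical}{{\mathcal I}}
\newcommand{\bcal}{{\mathcal B}}
\newcommand{\ccal}{{\mathcal C}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bL}{{\boldsymbol \Lambda}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defn}[theo]{{\sc Definition}}
\newtheorem{rem}[theo]{{\sc Remark}}

\title[The Balian-Bloch trace formula]{A short proof of the Balian-Bloch trace formula}
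\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zelditch's theorem that the wave invariants of a
smooth plane domain at a periodic reflecting ray can be computed by stationary
phase from finitely many terms of the multiple reflection expansion of the
Dirichlet resolvent. Green's formula moves every trace to the boundary exactly.
Along the ray, viewed in space-time, the double layer operator is a bidiagonal
matrix whose diagonal has order $-1$, and the tail estimate becomes a count of
diagonal factors. No frequency dependent cutoff at the diagonal, no damping and
no curvature hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the algorithm of Balian and Bloch \cite{BB} for computing
the wave invariants of a plane domain at a periodic billiard orbit. Zelditch
made the algorithm rigorous in \cite[Theorem 1.1]{Z1}, and used it in
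\cite{Z2,Z3} to recover analytic domains with one symmetry from their spectra
or resonances. Our purpose is to give a simpler proof of his theorem. Apart from
classical potential theory and the standard calculus of wave front sets and
oscillatory integrals, we use only the Melrose-Sj\"ostrand theorem on
propagation of singularities, which is also used in \cite{Z1}. The existence
of the trace expansion, due to Guillemin and Melrose \cite{GM}, comes out of
the proof.

\subsection{The multiple reflection expansion}

Let $\Omega\subset\R^2$ be a bounded $C^\infty$ domain with inward unit normal
$\nu$ and boundary arclength $s$. For $\Im\lambda>0$ let
$R_\Omega(\lambda)=-(\Delta_\Omega+\lambda^2)^{-1}$ be the Dirichlet resolvent,
and let $G_0(\lambda,x,y)=\frac i4H_0^{(1)}(\lambda|x-y|)$ be the free Green's
function. The layer potentials $\SL$ and $\DL$ have kernels $G_0$ and
$\partial_{\nu_y}G_0$ on $\Omega\times\partial\Omega$. The operators $S$ and $N$
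have kernels $G_0$ and $2\partial_{\nu_y}G_0$ on
$\partial\Omega\times\partial\Omega$. The multiple reflection expansion is the
formal series of operators on $L^2(\Omega)$
$$
R_\Omega=G_0+\sum_{M\ge1}G_M,\qquad G_M=-2\,\DL\,(-N)^{M-1}\SL^{t}.
$$

Fix a primitive periodic reflecting ray $\gamma$, with $m$ links and length
$L_\gamma$, and an integer $r\geq 1$. Put $n=rm$ and $L=rL_\gamma$. Let
$\hat\rho\in C_0^\infty(0,\infty)$ equal $1$ near $L$. As in \cite{Z1}, we
assume throughout that $\gamma^r$ is non-degenerate and that $\gamma^{\pm r}$
are the only periodic generalized rays with length in
$\operatorname{supp}\hat\rho$. The symbol $\sum_\pm$ denotes a sum over $\gamma$
and its reversal $\gamma^{-1}$. It has one term if these are the same oriented
orbit, as they are for a bouncing ball.

With $\rho(z)=\frac1{2\pi}\int e^{izt}\hat\rho(t)\,dt$, the smoothed resolvent
is the entire function
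\begin{equation}\label{SMOOTH}
R_\rho(\lambda)=\int_{\Im\mu=1}\rho(\lambda-\mu)\,\mu R_\Omega(\mu)\,d\mu
=i\int\hat\rho(t)e^{i\lambda t}\cos (t\sqrt{-\Delta_\Omega})\,dt .
\end{equation}
The first integral, with $G_M$ in place of $R_\Omega$, defines $G_{M,\rho}$. We
want to compute the expansion of $\Tr R_\rho(k+i\tau\log k)$ as $k\to\infty$
from the traces of the $G_{M,\rho}$. There are four obstacles. The kernels are
singular on the diagonal, each trace contains an integral over $\Omega$, and the
series is infinite. Finally, if $\Omega$ is not convex, the terms see
\emph{ghosts}: closed polygons which are critical for the length but are not
billiard trajectories.

\subsection{Earlier treatments}

In \cite{Z1} the kernels are cut at distance $k^{\delta-1}$ from the diagonal
and recombined in symbol classes $S_\delta$. The interior integral is analyzed
region by region. The tail is bounded by means of Hilbert-Schmidt norms and the
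damping supplied by $\tau\log k$. In \cite{Z2,Z3}, and later in \cite{KKV}, the
interior integral is avoided by adding the exterior problem, while the
regularization and the tail estimate are retained. The simplification closest to
ours is that of Hezari and Zelditch \cite{HeZ1}. For bouncing ball orbits they
obtain the expansion by constructing a microlocal monodromy operator, in the
spirit of \cite{SZ}, out of layer potentials.

Several of our ingredients are known. Hassell and Zelditch \cite{HaZ} showed
that, away from glancing, $N$ is the sum of a Fourier integral operator and a
pseudodifferential operator of order $-1$. We reprove this using the chord
length variable of \cite{Z1}. Traces involving $\partial_\lambda S$ occur in
\cite{HSW}. Rellich's identity \cite{R}, the integral equation (\ref{T}) for
the Dirichlet-to-Neumann operator, and a form of (\ref{NS}) were used by
B\"acker, F\"urstberger, Schubert and Steiner \cite{BFSS} to study the
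singularity at $t=0$; they suggested that their expansion could be applied to
billiard orbits. A related boundary trace appears in the variational formula of
\cite{HeZ2}.

\subsection{Outline of the argument}

Let $\Lambda$ be the Dirichlet-to-Neumann operator, and let a dot denote
$\partial_\lambda$. Put
\begin{equation}\label{WK}
\begin{gathered}
T=-2\,\partial_sS\partial_s-2\lambda^2(\nu_1S\nu_1+\nu_2S\nu_2),\\
W=-\tfrac14\dot N-\tfrac12\dot S\Lambda,\qquad
K=-\tfrac14\dot N(1+N)-\tfrac12\dot ST .
\end{gathered}
\end{equation}
Green's formula gives the exact identities $\lambda\Tr(R_\Omega-G_0)=\Tr W$ and
$\lambda\Tr G_M=\Tr K(-N)^{M-1}$, so no interior integral is left.

We then pass to the time domain, and replace each operator by the matrix of its
microlocal germs at the successive space-time reflection points of $\gamma$.
By the triangle inequality no chord joins two non-consecutive such points. Hence
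the matrix $\bN$ is bidiagonal, even if $\Omega$ is not convex. Rellich's
identity shows that this replacement does not change the singularity of $\Tr W$
at $t=L$. The relevant entries of $\bN^M$ contain at least $M-n$ diagonal
factors, each of order $-1$, and this is the tail estimate.

\subsection{Main result}

Let $q_p$, $p\in\Z$, be the successive reflection points of $\gamma$. Let
$\theta_p$ be the angle with the normal at $q_p$, and $\ell_p=|q_{p+1}-q_p|$.
Near $q_p$ we write the boundary as a graph over its tangent line,
$$q_p(x)=q_p+xe_p+f_p(x)e_p^\perp,\qquad f_p(0)=f_p'(0)=0,$$
in orthonormal frames $(e_p,e_p^\perp)$ of period $m$. The length functional
$$\lcal(x)=\sum_{p=1}^n|q_{p+1}(x_{p+1})-q_p(x_p)|,\qquad x_{n+1}=x_1,$$
has a critical point at $0\in\R^n$ with value $L$. Non-degeneracy of $\gamma^r$
is equivalent to invertibility of the Hessian $H=\lcal''(0)$ \cite{KT}. We write
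$H^{-1}=(h^{pl})$, and $\operatorname{ind}H$ for the number of negative
eigenvalues.

\begin{defn}
An amplitude $a\sim\sum_{\sigma\ge0}a_\sigma\lambda^{-\sigma}$ is
\emph{canonical} if $a_\sigma$ is a polynomial in the $f_p^{(d)}(x_p)$ with
$2\le d\le\sigma+1$, whose coefficients are smooth functions of the
$x_p$, $f_p(x_p)$, $f_p'(x_p)$ that depend on $\Omega$ only through the
polygon $\gamma$.
\end{defn}

\begin{theo}\label{MAIN}
Fix $\tau\ge0$, and let $\lambda=k+i\tau\log k$ with $k\to\infty$.

\smallskip\noindent{\rm(i)} Every $G_{M,\rho}(\lambda)$ is of trace class on
$L^2(\Omega)$, and $\Tr G_{0,\rho}(\lambda)=O(k^{-\infty})$.

\smallskip\noindent{\rm(ii)} For $M\ge1$, $\Tr G_{M,\rho}$ is the smoothed trace
of $K(-N)^{M-1}$ on $\partial\Omega$. Its regularization $I_{\gamma,M}$,
obtained by microlocalizing each factor to $\gamma$, is an oscillatory integral
\begin{equation}\label{OSC}
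I_{\gamma,M}(\lambda)\sim\Big(\frac{\lambda}{2\pi i}\Big)^{n/2}
\sum_{\sigma\ge\max(0,M-n)}\lambda^{-\sigma}
\int_{\R^n}e^{i\lambda\lcal(x)}a_{M,\sigma}(x)\psi(x)\,dx
\end{equation}
with a canonical amplitude, computed by the rules of \S\ref{REG}. Here $\psi$
is a cutoff of small support, equal to $1$ near $0$.

\smallskip\noindent{\rm(iii)} Stationary phase applies to {\rm(\ref{OSC})}, and
$$\Tr R_\rho(\lambda)\sim e^{i\lambda L}\sum_\pm\sum_{j\ge0}
B_{\gamma^{\pm r},j}\lambda^{-j},$$
where $B_{\gamma^r,j}$ is the coefficient of $e^{i\lambda L}\lambda^{-j}$ in
$\sum_{M\le n+j}I_{\gamma,M}$. For every $M_0$ the tail satisfies
\begin{equation}\label{TAIL}
\Tr R_\rho(\lambda)-\sum_\pm\sum_{M=1}^{M_0}I_{\gamma^{\pm1},M}(\lambda)
=O\big(k^{-\tau L-(M_0+1-n)}\big).
\end{equation}
If no ghost has its length in $\operatorname{supp}\hat\rho$, for instance if
$\Omega$ is convex, then
$\Tr G_{M,\rho}=\sum_\pm I_{\gamma^{\pm1},M}+O(k^{-\infty})$, so that
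{\rm(\ref{TAIL})} holds with no microlocalization at all.

\smallskip\noindent{\rm(iv)} The leading coefficient is
\begin{equation}\label{BZERO}
B_{\gamma^r,0}=\frac{(-1)^n\,i^{1-\operatorname{ind}H}L_\gamma}{2|\det H|^{1/2}}
\prod_{p=1}^n\frac{\cos\theta_p}{\sqrt{\ell_p}} .
\end{equation}
The ratio $B_{\gamma^r,j}/B_{\gamma^r,0}$ is a polynomial in the $h^{pl}$ and
the $(2j+2)$-jets of the $f_p$ at $0$. Its coefficients depend only on $j$, $r$
and the polygon $\gamma$.

\smallskip\noindent{\rm(v)} Let $\gamma$ be a vertical bouncing ball orbit, and
take every frame to be the standard one. Let $\epsilon_p=1$ at the upper
endpoint and $\epsilon_p=-1$ at the lower one. For $j\ge2$, modulo a term
depending only on the $(2j-2)$-jets of the boundary at the endpoints,
\begin{multline*}
B_{\gamma^r,j-1}=\frac{i^{j+1}B_{\gamma^r,0}}{2^{j-1}j!}
\Big\{\sum_{p=1}^{2r}\epsilon_p(h^{pp})^jf_p^{(2j)}(0)\\
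-C_j\sum_{p,l=1}^{2r}\epsilon_p\epsilon_l\,Q_j^{pl}\,
f_l^{(3)}(0)f_p^{(2j-1)}(0)\Big\},
\end{multline*}
where $C_2=2/3$, $C_j=2j/3$ for $j\ge3$, and
$$Q_j^{pl}=3(h^{pp})^{j-1}h^{pl}h^{ll}+2(j-1)(h^{pp})^{j-2}(h^{pl})^3 .$$
\end{theo}

The five parts correspond to those of \cite[Theorem 1.1]{Z1}, whose hypothesis
of non-zero curvature is not needed. In (v) each $f_p$ is, up to a constant, one
of the two defining functions $f_\pm$. Collecting the terms with
$\epsilon_p=\pm1$ gives the coefficients $a_{j,r,\pm}$ and $b_{j,r,\pm}$ of
\cite{Z1}.

The form of the tail estimate calls for a comment. In \cite{Z1} one cutoff to
$\gamma$ is inserted in the trace, ghosts are set aside, and the bound
$O(k^{-R})$ is reached by choosing both $M_0$ and $\tau$ in terms of $R$. That
bound holds for every domain and every bounded cutoff, by Remark \ref{LARGE}.
Estimate (\ref{TAIL}) holds for each fixed $\tau$, and is relative to the size
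$k^{-\tau L}$ of the main term. When a ghost has its length in
$\operatorname{supp}\hat\rho$ it may contribute to the individual traces, and we
assert (\ref{TAIL}) only with every factor microlocalized.

\tableofcontents

\section{Billiards and chords}

Let $X=\R\times\partial\Omega$. We write covectors at $(t,q)\in X$ as
$\xi\,ds-\lambda\,dt$, and put $\eta=\xi/\lambda$ if $\lambda\ne0$. We use three
relations on $T^*X\setminus0$. The first is the identity $\ical$. The other two
consist of pairs $(z,z')$ with $\lambda=\lambda'\neq0$ and $t>t'$:
\begin{itemize}
\item $(z,z')\in\ccal$ if $t-t'=|q-q'|$, and $\eta$, $\eta'$ are the tangential
components of $(q-q')/|q-q'|$ at $q$, $q'$. The chord may leave $\Omega$.
\item $(z,z')\in\bcal$ if a generalized billiard ray \cite{MS} of length $t-t'$
runs from $q'$ to $q$, with tangential velocities $\eta'$ and $\eta$ at its
ends.
\end{itemize}
A ghost is a closed polygon obtained by following $\ccal$ which is not a
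generalized billiard ray. A convex domain has none. Indeed, a transversal chord
of such a domain lies inside it, while a tangent chord can only be followed by
chords with the same direction.

Let $z_p\in T^*X$, $p\in\Z$, be the points with $\lambda=1$ which record the
successive reflections of $\gamma$, at places $q_p$ and times $t_p$. Thus
$z_{p+m}$ is the time translate of $z_p$ by $L_\gamma$. In a conic neighborhood
of each $z_p$ the billiard map, with elapsed time included, is a diffeomorphism
$\beta$ taking $z_p$ to $z_{p+1}$.

\begin{lem}\label{GEOM}
{\rm(a)} A point related to some $z_p$ by $\ical\cup\bcal$, in either order, is
one of the $z_l$. Near $(z_p,z_l)$ with $p\ge l$, the relation $\ical\cup\bcal$
is the graph of $\beta^{p-l}$.

{\rm(b)} Near $(z_p,z_l)$ the relation $\ical\cup\ccal$ is the graph of
$\beta^{p-l}$ if $p-l\in\{0,1\}$, and is empty otherwise.
\end{lem}

\begin{proof}
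Part (a) holds because $\gamma$ meets the boundary only transversally. For the
same reason, chords close to a link are links, which gives (b) for $p-l=1$.
Short chords have $|\eta|$ close to $1$, which gives (b) for $p=l$. For
$p-l\ge2$ we have $t_p-t_l>|q_p-q_l|$, since $\gamma$ turns at every vertex. For
$p<l$ we have $t_p<t_l$.
\end{proof}

\section{Reduction of the traces to the boundary}

Let $P(\lambda)g$ be the solution of $(\Delta+\lambda^2)u=0$ in $\Omega$ with
boundary value $g$, so that $\Lambda=-\partial_\nu P$. Uniqueness for the
Dirichlet problem and the jump relation \cite[\S7.11]{T} give
\begin{equation}\label{POT}
R_\Omega=G_0-P\,\SL^t,\qquad 2\DL=P(1+N).
\end{equation}
Maue's formula (see \cite{K}) states that $-2\partial_\nu\DL$ is the operator
$T$ of (\ref{WK}). The operators $S$, $\Lambda$ and $T$ equal their transposes,
so
\begin{equation}\label{T}
\Lambda(1+N)=T=(1+N^t)\Lambda .
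\end{equation}
In particular $K=W(1+N)$. Since $G_0$ is a function of $\lambda|x-y|$, we also
have
\begin{equation}\label{NS}
N(q,q')=b(q,q')\,\lambda\dot S(q,q'),\qquad
b(q,q')=\frac{2(q'-q)\cdot\nu(q')}{|q-q'|^2}.
\end{equation}
The function $b$ is smooth on $\partial\Omega\times\partial\Omega$ by Taylor's
formula.

\begin{prop}\label{GREEN}
We have $2S\Lambda=1-N$, $\;2\Lambda S=1-N^t$ and $-\lambda\,\SL^tP=W$.
\end{prop}

\begin{proof}
Green's formula for $u=P(\lambda)g$ and $G_0(\mu)$ reads
$$u=\DL(\mu)g+\SL(\mu)\Lambda(\lambda)g+(\lambda^2-\mu^2)G_0(\mu)u .$$
Taking boundary values, we get
$$1=\tfrac12(1+N(\mu))+S(\mu)\Lambda(\lambda)
+(\lambda^2-\mu^2)\SL^t(\mu)P(\lambda).$$
Setting $\mu=\lambda$ gives the first identity, and the second is its transpose.
Differentiating in $\mu$ at $\mu=\lambda$ gives the third.
\end{proof}

\begin{cor}\label{EXACT}
Part {\rm(i)} of Theorem \ref{MAIN} holds, and for $M\ge1$, $\Im\lambda\geq 1$,
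$$\lambda\Tr(R_\Omega-G_0)=\Tr W,\qquad \lambda\Tr G_M=\Tr K(-N)^{M-1}.$$
\end{cor}

\begin{proof}
All norms in this proof are polynomially bounded in $\Im\lambda\ge1$. The free
resolvent maps $L^2$ to $H^2$, so $\SL^t$ maps $L^2(\Omega)$ to
$H^{3/2}(\partial\Omega)$. On a curve the inclusion $H^{3/2}\to L^2$ is of trace
class, and hence so is $\SL^t$. The operators $N$ and
$P(\lambda)=(1+\lambda^2R_\Omega(\lambda))P(0)$ are bounded between $L^2$
spaces. Thus $R_\Omega-G_0=-P\SL^t$ and $G_M=-P(1+N)(-N)^{M-1}\SL^t$ are of
trace class, and their smoothings (\ref{SMOOTH}) converge in trace norm. Cycling
$\SL^t$ to the front gives the two formulas.

The operator $G_{0,\rho}$ is the restriction to $\Omega$ of a Fourier multiplier
by a Schwartz function, so it is of trace class. Its trace is $O(k^{-\infty})$
because the free wave kernel is smooth at $x=y$, $t>0$.
\end{proof}

\begin{rem}\label{LARGE}{\rm
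Let $t_*=\min\operatorname{supp}\hat\rho>0$. Then
$|\rho(z)|=O(e^{-t_*\Im z}(1+|z|)^{-J})$ in $\Im z\ge0$ for every $J$. By the
preceding proof, the trace norm of $R_\rho-\sum_{M=0}^{M_0}G_{M,\rho}$ at
$k+i\tau\log k$ is $O(k^{C-\tau t_*})$, with $C$ independent of $\tau$. Its
trace against any uniformly bounded cutoff is therefore $O(k^{-R})$ once $\tau$
is large.}
\end{rem}

\section{Wave front sets and traces}

Our boundary operators $A(\lambda)$ are holomorphic and polynomially bounded
between Sobolev spaces in $\Im\lambda\ge1$. So
$A(\lambda)=\int e^{i\lambda t}A(t)\,dt$, with $A(t)$ supported in $t\ge0$. We
use the same letter for the time-invariant operator on $X$ with kernel
$A(t-t',q,q')$. Products become compositions, $\lambda$ becomes $i\partial_t$,
and a dot multiplies the kernel by $i(t-t')$.

The Melrose-Sj\"ostrand theorem (\cite{MS}, \cite[Chapter 24]{H}) says the
following. If a solution of the wave equation in $\R\times\Omega$ vanishes in
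the past and has boundary value $g$, then its singularities, up to the boundary,
lie in $WF(g)$ and on the generalized rays issuing forward from $WF(g)$. We use
it in the form
\begin{equation}\label{MS}
WF'(\Lambda)\subset\ical\cup\bcal .
\end{equation}
(One passes to the kernel by the closed graph theorem. In the elliptic region
$|\xi|>|\lambda|$ the operator $\Lambda$ is pseudodifferential.)

\subsection{The explicit operators}

Call an operator \emph{elementary} if its kernel is obtained from the kernels of
$S$ and of the identity by differentiation, multiplication by smooth functions
of $(t-t',q,q')$, and addition. By (\ref{WK}) and (\ref{NS}), the operators
$\dot S$, $N$, $N^t$, $\dot N$ and $T$ are elementary.

\begin{lem}\label{ELEM}
If $A$ is elementary, then $WF'(A)\subset\ical\cup\ccal$. Microlocally near
$(z_p,z_p)$, $S$ is the pseudodifferential operator with kernel
\begin{equation}\label{PSI}
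S(\lambda,q_p(x),q_p(y))=\frac i{4\pi}\int
\frac{e^{i(x-y)\xi}\,d\xi}{\sqrt{\lambda^2\omega^2-\xi^2}},
\qquad
\omega=\sqrt{1+\Big(\frac{f_p(x)-f_p(y)}{x-y}\Big)^2}.
\end{equation}
\end{lem}

\begin{proof}
It suffices to consider $S$. Its kernel is $E(t-t',|q-q'|)$, where
$E(t,u)=\frac1{2\pi}(t^2-u^2)^{-1/2}$ for $t>|u|$ and $E=0$ elsewhere. Where
$(t,q)\ne(t',q')$, this kernel is conormal to $t-t'=|q-q'|$, which gives $\ccal$.
Near the diagonal the signed chord length $u=(x-y)\omega$ is a smooth defining
function of $q=q'$. The kernel is the pull-back of $E$ by the submersion
$(t-t',u)$, so its wave front set over the diagonal lies in $\ical$.

In the cone $|\zeta|<\lambda$ the Fourier transform
$\iint e^{i\lambda t-i\zeta u}E\,dt\,du$ is the smooth homogeneous function
$\frac i2(\lambda^2-\zeta^2)^{-1/2}$. Only this cone matters near $(z_p,z_p)$,
where $|\eta|<1$. Fourier inversion and the substitution $\xi=\omega\zeta$ give
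(\ref{PSI}).
\end{proof}

\subsection{Traces}

For a distribution $u$ on $t>0$ put
$$\langle u\rangle(\lambda)=\int\hat\rho(t)e^{i\lambda t}u(t)\,dt .$$
We write $u\equiv v$ if $WF(u-v)$ has no point with
$t\in\operatorname{supp}\hat\rho$ and $\lambda>0$. In that case
$\langle u-v\rangle=O(\lambda^{-\infty})$ as $\lambda\to+\infty$.

Let $A=A_d\cdots A_1$, where the $A_i$ are time-invariant, their kernels vanish
for $t-t'\ll0$, and $WF'(A_i)\subset\ical\cup\bcal\cup\ccal$. A \emph{chain} is
a sequence $\zeta_0,\dots,\zeta_d$ with $(\zeta_i,\zeta_{i-1})\in WF'(A_i)$. It
is \emph{closed of period $t$} if $\zeta_d$ is the time translate of $\zeta_0$
by $t$.

\begin{lem}\label{TRACE}
The distribution $\Tr A=\int A(t,q,q)\,ds(q)$ is defined on $t>0$. It is
invariant under cyclic permutation of the factors, and its wave front set comes
only from closed chains. The operator $\int\hat\rho(t)e^{i\lambda t}A(t)\,dt$
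has a smooth kernel, and its trace is $\langle\Tr A\rangle$.
\end{lem}

\begin{proof}
We use the calculus of \cite[\S8.2]{H}. Every point of $WF'(A)$ is the pair of
ends of a chain. Covectors with $\lambda=0$ occur only in $\ical$, so over $t>0$
every covector of $A(t,q,q')$ has a non-zero $dt$ component. Hence integration
in $t$ gives a smooth kernel, and the restriction to $q=q'$ is defined. After
integration in $q$ only closed chains remain.

For cyclicity, group the factors as $A=A''A'$. Then $\Tr A$ is the push-forward
of $A''(t_2,q,q')A'(t_1,q',q)$ under $t=t_1+t_2$. This product is defined where
$t_1+t_2>0$: some $t_i$ is positive, and the covectors of that factor have a
non-zero $dt_i$ component while those of the other factor have none. The
expression is symmetric in $A'$ and $A''$.
\end{proof}

Corollary \ref{EXACT} now reads
\begin{equation}\label{TIME}
\Tr R_\rho=\Tr G_{0,\rho}+\langle\Tr W\rangle,\qquad
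\Tr G_{M,\rho}=\langle\Tr K(-N)^{M-1}\rangle .
\end{equation}

\subsection{Logarithmic curves}

\begin{lem}\label{LOG}
Suppose that, as $\lambda\to+\infty$ through real values, $\langle u\rangle$ has
a complete asymptotic expansion in terms $\lambda^d\int e^{i\lambda t}dm_d(t)$
with $d\to-\infty$, where the measures $m_d$ are supported in the interior of
$\{\hat\rho=1\}$. Then the same expansion holds along $\lambda=k+i\tau\log k$.
This includes the zero expansion.
\end{lem}

\begin{proof}
The function $\lambda^de^{i\lambda t_0}$ is the transform of a distribution which
is homogeneous in $t-t_0$ and supported in $t\ge t_0$. If $\hat\rho=1$ near
$t_0$, multiplying it by $\hat\rho$ changes the transform by $O(k^{-\infty})$,
uniformly in $\Im\lambda\ge0$. Given $J$, subtract finitely many terms, cut off
in this way. What remains is the transform $F$ of a distribution supported in
$\operatorname{supp}\hat\rho$, and $F(\mu)=O(\mu^{-J})$ as $\mu\to+\infty$. Take
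$\hat\rho_1\in C_0^\infty(0,\infty)$ equal to $1$ near
$\operatorname{supp}\hat\rho$. Then
$F(\lambda)=\int_\R\rho_1(\lambda-\mu)F(\mu)\,d\mu$. Since $\rho_1$ decreases
rapidly in the closed upper half plane, $F(\lambda)=O(k^{-J})$ there.
\end{proof}

All the expansions below are complete, so from now on we take $\lambda$ real.

\section{Microlocalizing to the orbit}

Two time-invariant operators have the same \emph{germ} at $(z_p,z_l)$ if this
point is not in $WF'$ of their difference. We consider germs, for $p\ge l$, whose
wave front sets lie in the graph of $\beta^{p-l}$. Such a germ has \emph{small}
representatives, whose wave front sets are as close as we like to the time
translates of the ray through $(z_p,z_l)$. To get one, cut off the kernel in
$t-t'$, and compose on both sides with time-invariant pseudodifferential cutoffs.

Since $\beta$ is a diffeomorphism, composition of small representatives defines
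the product of a germ at $(z_p,z_l)$ with a germ at $(z_l,z_{l'})$. So the lower
triangular matrices $\bA=(A_{pl})_{p\ge l}$ of such germs, with
$A_{p+m,l+m}=A_{pl}$, form an algebra.

By non-degeneracy, a small representative of $A_{p+n,p}$ has no closed chain
other than $\gamma^r$. Modulo $\equiv$, its trace therefore depends only on the
germ. We put
$$\tr_\gamma\bA=\sum_{p=1}^m\Tr A_{p+n,p}.$$
Lemma \ref{TRACE} and periodicity give
$\tr_\gamma\bA\bA'\equiv\tr_\gamma\bA'\bA$.

By (\ref{MS}) and Lemmas \ref{GEOM} and \ref{ELEM}, the germs of $\Lambda$ form a
matrix $\bL$ in this algebra, and the germs of an elementary operator $A$ form a
\emph{bidiagonal} matrix $\bA$. We define $\bW$ and $\bK$ by the formulas
(\ref{WK}), with each factor replaced by its matrix.

\begin{lem}\label{LOCAL}
Let $A,A_1,\dots,A_d$ be elementary, and let $w\in C^\infty(\partial\Omega)$.

{\rm(a)} $\Tr A\equiv0$ and $\tr_\gamma\bA\equiv0$.

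{\rm(b)} The matrices of germs of $A\Lambda$ and $\Lambda A$ are $\bA\bL$ and
$\bL\bA$.

{\rm(c)} $\Tr w\Lambda\equiv\sum_\pm\tr_{\gamma^{\pm1}}w\bL$.

{\rm(d)} If no ghost has its length in $\operatorname{supp}\hat\rho$, then
$$\Tr A_d\cdots A_1\equiv\sum_\pm\tr_{\gamma^{\pm1}}\bA_d\cdots\bA_1 .$$
\end{lem}

\begin{proof}
Part (a) holds because one chord does not close up, and because $n\ge2$.

For the rest, write each factor as a finite sum of small representatives of its
germs, plus a remainder whose germs at the pairs $(z_p,z_l)$ in question vanish.
In (b), Lemma \ref{GEOM}(a) shows that the middle point of a chain from $z_l$ to
$z_p$ is one of $z_l,\dots,z_p$. So the remainders do not contribute, and what is
left is the matrix product. In (c) and (d) we decompose along both $\gamma$ and
$\gamma^{-1}$. By hypothesis every closed chain with period in
$\operatorname{supp}\hat\rho$ runs along $\gamma^{\pm r}$. So again the
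remainders do not contribute, and the terms which have a closed chain are those
of $\tr_{\gamma^{\pm1}}$.
\end{proof}

The operator $W$ contains a chord, so ghosts might appear in its trace. The next
proposition shows that they cancel. Its proof is an operator form of Rellich's
identity.

\begin{prop}\label{RELLICH}
For every $\Omega$, $\;\Tr W\equiv\sum_\pm\tr_{\gamma^{\pm1}}\bW$.
\end{prop}

\begin{proof}
Split the position vector on $\partial\Omega$ as $q=v\,\partial_sq+w\nu$, and put
$V=v\partial_s$. Homogeneity gives
$\lambda\dot G_0=(x\cdot\nabla_x+y\cdot\nabla_y)G_0$. On the boundary this reads
$$\lambda\dot S=VS+SV^t+\tfrac12(wN^t+Nw).$$
Multiply by $\Lambda$ and use cyclicity:
$$\Tr\lambda\dot S\Lambda\equiv
\Tr\big[V(S\Lambda)+V^t(\Lambda S)+\tfrac12w(N^t\Lambda+\Lambda N)\big].$$
The operators $S\Lambda$ and $\Lambda S$ are elementary by Proposition
\ref{GREEN}, and $N^t\Lambda=\Lambda N=T-\Lambda$ by (\ref{T}). So the bracket is
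$-w\Lambda$ plus an elementary operator. Since $\dot N$ is also elementary, Lemma
\ref{LOCAL}(a) gives
$$i\partial_t\Tr W\equiv\tfrac12\Tr w\Lambda .$$
By Lemma \ref{LOCAL}(b), every identity just used also holds for the matrices.
The same computation therefore gives
$i\partial_t\tr_\gamma\bW\equiv\frac12\tr_\gamma w\bL$, and likewise for
$\gamma^{-1}$. The proposition follows from Lemma \ref{LOCAL}(c), because
$\partial_t$ is elliptic on $\R$.
\end{proof}

\section{Regularized terms and the tail estimate}\label{REG}

In view of (\ref{TIME}), the regularized trace of Theorem \ref{MAIN} is defined,
modulo $O(k^{-\infty})$, by
$$I_{\gamma,M}=\big\langle\tr_\gamma\bK(-\bN)^{M-1}\big\rangle .$$
It is built from the four matrices $\bN$, $\dot\bN$, $\lambda\dot\bS$ and
$\lambda^{-1}\bT$. Their subdiagonal entries are given by derivatives of $G_0$
away from the diagonal. By the large argument expansion of the Hankel function,
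these entries are \emph{link operators}. By this we mean that their kernels with
respect to $dx'$ have the form
$$\lambda^{1/2}e^{i\lambda|q_{p+1}(x)-q_p(x')|}\,a(\lambda,x,x'),
\qquad a\text{ canonical}.$$

\begin{lem}\label{ABSORB}
If a link operator is composed on the left with a diagonal entry of $\bN$,
$\dot\bN$, $\lambda\dot\bS$ or $\lambda^{-1}\bT$, the result is a link operator.
In the first three cases the order of the amplitude drops by at least one.
\end{lem}

\begin{proof}
A pseudodifferential operator with amplitude $c(x,y,\lambda,\xi)$ maps
$e^{i\lambda\phi}a$ to $e^{i\lambda\phi}\tilde a$, where
\begin{equation}\label{RULE}
\tilde a(x)\sim\sum_{d\ge0}\frac1{d!}\,\partial_\xi^dD_y^d
\Big[c\,a(y)\,e^{i\lambda(\phi(y)-\phi(x)-\phi'(x)(y-x))}\Big]_{y=x,\ \xi=\lambda\phi'(x)}.
\end{equation}
We take $\phi$ to be the length of the link. For $\lambda S$, formula (\ref{PSI})
and the arclength density give an amplitude $c$ which is homogeneous of degree
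$0$ in $(\lambda,\xi)$. Its $d$-th derivative in $y$ at $y=x$ involves the
$(d+1)$-jet of the boundary. In (\ref{RULE}), each $y$-derivative falling on
$c\,a$ raises the order of the jets by at most one, and comes with a factor
$\lambda^{-1}$. Each factor $\phi^{(d)}$, $d\geq 2$, produced by the exponential
involves the $d$-jet, and comes with $\lambda^{1-d}$. Hence $\lambda S$ preserves
canonical amplitudes and does not raise their order. The same is true of
$\lambda^{-1}\partial_s$ and of $\nu_1,\nu_2$, and so of $\lambda^{-1}T$ by
(\ref{WK}).

The amplitude of $\lambda\dot S$ has degree $-1$, which supplies an extra factor
$\lambda^{-1}$. By (\ref{NS}), those of $N$ and $\dot N$ have degrees $-1$ and
$-2$, and contain the factor $b$. On the diagonal $b$ involves one more
derivative of the boundary than $\omega$ does, and the extra $\lambda^{-1}$
allows for this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}{\rm(ii)}]
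The first assertion is (\ref{TIME}). Multiply out $\tr_\gamma\bK(-\bN)^{M-1}$.
Each of the finitely many terms has exactly $n$ subdiagonal factors. It has at
least $M$ factors from $\bN$, $\dot\bN$ and $\lambda\dot\bS$, so at least $M-n$
of these are diagonal. Permute cyclically so that a subdiagonal factor stands at
the right end, and absorb all diagonal factors by Lemma \ref{ABSORB}. What
remains is the trace of a product of $n$ link operators, that is, the integral of
the product of their kernels. This is (\ref{OSC}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}{\rm(iii)}]
The only critical point of $\lcal$ on $\operatorname{supp}\psi$ is $0$, and it is
non-degenerate. So stationary phase applies to (\ref{OSC}), and its factor
$\lambda^{-n/2}$ cancels the prefactor.

By (\ref{T}) and Lemma \ref{LOCAL}(b) we have $\bL(1+\bN)=\bT$, and hence
$\bW(1+\bN)=\bK$. Write $\bN=\bN_0+\bN_1$, with $\bN_0$ diagonal and $\bN_1$
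subdiagonal. The entries of $1+\bN_0$ are elliptic pseudodifferential germs of
order $0$, so $1+\bN$ has the inverse
$$(1+\bN)^{-1}=\sum_{d\ge0}\big(-(1+\bN_0)^{-1}\bN_1\big)^d(1+\bN_0)^{-1}.$$
The $d$-th term lies on the $d$-th subdiagonal, so only $d\le n$ can contribute
to $\tr_\gamma$. The tail of the microlocalized series is
$$\bW-\sum_{M=1}^{M_0}\bK(-\bN)^{M-1}=\bW(-\bN)^{M_0}
=\bK(-\bN)^{M_0}(1+\bN)^{-1}.$$
As in the proof of (ii), the trace of the right side is a finite sum of
oscillatory integrals with phase $\lcal$. Each contains at least $M_0+1-n$
diagonal factors which lower the order. So this trace has a complete expansion in
the terms $e^{i\lambda L}\lambda^{-j}$ with $j\ge M_0+1-n$.

By (\ref{TIME}) and Proposition \ref{RELLICH},
$\Tr R_\rho=\sum_\pm\langle\tr_{\gamma^{\pm1}}\bW\rangle+O(\lambda^{-\infty})$.
This proves the expansion of $\Tr R_\rho$ and the description of its
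coefficients. Lemma \ref{LOG} then gives (\ref{TAIL}), since
$|e^{i\lambda L}|=k^{-\tau L}$ on the logarithmic curve. The last assertion
follows from (\ref{TIME}) and Lemma \ref{LOCAL}(d).
\end{proof}

\section{Completion of the proof: the coefficients}

Put $a_\sigma=\sum_{M\le n+\sigma}a_{M,\sigma}$ and
$a\sim\sum a_\sigma\lambda^{-\sigma}$, and let $g=\lcal-L-\frac12Hx\cdot x$. The
stationary phase formula \cite[Theorem 7.7.5]{H} gives the identity of formal
series
\begin{equation}\label{SP}
\sum_jB_{\gamma^r,j}\lambda^{-j}=\frac{i^{-\operatorname{ind}H}}{|\det H|^{1/2}}
\,{\mathbb E}\big[a\,e^{i\lambda g}\big],\qquad
{\mathbb E}[F]=\Big(e^{\frac i{2\lambda}\sum h^{pl}\partial_p\partial_l}F\Big)(0).
\end{equation}
The coefficient of $\lambda^{-j}$ in ${\mathbb E}[ae^{i\lambda g}]$ is a linear
combination of the products
\begin{equation}\label{TERMS}
\partial^\alpha a_\sigma(0)\prod_{\kappa}\partial^{\alpha_\kappa}\lcal(0),\qquad
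|\alpha_\kappa|\ge3,\quad 2\sigma+|\alpha|+\sum_\kappa(|\alpha_\kappa|-2)=2j,
\end{equation}
with coefficients that are universal polynomials in the $h^{pl}$.

\begin{proof}[Proof of Theorem \ref{MAIN}{\rm(iv)}]
We first compute $a_0(0)$, working to leading order on $\gamma$. Subscripts $0$
and $1$ denote diagonal and subdiagonal parts. By Lemma \ref{ABSORB} the only
diagonal part that survives is $\bT_0$. Its symbol at $z_p$ is
$-i\lambda\cos\theta_p$, by (\ref{WK}) and (\ref{PSI}). A normal derivative at
either end of a link produces this same factor, so $\bN_1=2\bS_1\bT_0$ and
$\bT_1=-\bT_0\bN_1$. A dot multiplies the $p$-th link by $i\ell_p$. Hence
$$\bK=-\tfrac14\dot\bN_1(1+\bN_1)-\tfrac14\dot\bN_1(1-\bN_1)=-\tfrac12\dot\bN_1,$$
and only $M=n$ contributes. The $p$-th link of $\bN_1$ has leading kernel
$(\lambda/2\pi i)^{1/2}\ell_p^{-1/2}\cos\theta_p\,e^{i\lambda\ell_p}$. Summing
over the $m$ starting points in $\tr_\gamma$ gives
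$$a_0(0)=(-1)^n\frac{iL_\gamma}2\prod_{p=1}^n\frac{\cos\theta_p}{\sqrt{\ell_p}}\ne0,$$
and (\ref{BZERO}) follows.

Since $a$ is canonical, $\partial^\alpha a_\sigma(0)$ is a polynomial in the
jets of order $\sigma+|\alpha|+1$, which is at most $2j+1$ in (\ref{TERMS}).
Likewise $\partial^{\alpha_\kappa}\lcal(0)$ is a polynomial in the jets of order
$|\alpha_\kappa|\le2j+2$. The coefficients of these polynomials depend on
$\Omega$ only through the polygon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}{\rm(v)}]
Regard $a_0$ as a function of the variables $x_p$, $y_p=f_p(x_p)$ and
$y_p'=f_p'(x_p)$. It is built from the lengths of the links, the cosines of their
angles with the normals, and the arclength densities. All of these are invariant
under the reflection $(x,y,y')\mapsto(-x,y,-y')$. So $\partial_xa_0$ and
$\partial_{y'}a_0$ vanish at the origin. Since $f_p'(0)=0$, it follows that
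$da_0(0)=0$ when $a_0$ is viewed as a function of $x$ alone.

Now consider (\ref{TERMS}) with $j-1$ in place of $j$, and look for derivatives
of the $f_p$ of order at least $2j-1$. The amplitude can supply one only if
$\sigma=0$ and $|\alpha|=2j-2$, and its coefficient is then
$\partial_{y_p'}a_0=0$. The phase can supply one in three ways: a factor with
$|\alpha_1|=2j$ alone, or a factor with $|\alpha_1|=2j-1$ accompanied either by
$|\alpha_2|=3$ or by $|\alpha|=1$. The last case vanishes because $da_0(0)=0$.

The derivative of the length with respect to the height $y_p$ is
$2\epsilon_p+O(|x|^2)$. So the cubic part of $g$ is
$\frac13\sum_l\epsilon_lf_l^{(3)}(0)x_l^3$. For the same reason, up to degree
$2j$ the derivatives of order at least $2j-1$ enter $g$ only through
$$\sum_p2\epsilon_p\Big(\frac{f_p^{(2j-1)}(0)}{(2j-1)!}\,x_p^{2j-1}
+\frac{f_p^{(2j)}(0)}{(2j)!}\,x_p^{2j}\Big).$$
Modulo $(2j-2)$-jets, therefore, $\lambda^{1-j}B_{\gamma^r,j-1}/B_{\gamma^r,0}$
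equals
$$i\lambda\sum_p\frac{2\epsilon_pf_p^{(2j)}(0)}{(2j)!}\,{\mathbb E}[x_p^{2j}]
+(i\lambda)^2\sum_{p,l}
\frac{2\epsilon_p\epsilon_lf_p^{(2j-1)}(0)f_l^{(3)}(0)}{3\,(2j-1)!}\,
{\mathbb E}[x_p^{2j-1}x_l^3].$$
For $j=2$ the second sum must be halved, since it then comes from the square of
the cubic part. Counting pairings gives
\begin{align*}
{\mathbb E}[x_p^{2j}]&=(i/\lambda)^j\,(2j-1)!!\,(h^{pp})^j,\\
{\mathbb E}[x_p^{2j-1}x_l^3]&=(i/\lambda)^{j+1}(2j-1)!!\,Q_j^{pl}.
\end{align*}
The two terms of $Q_j^{pl}$ correspond to one and to three pairings between the
two monomials; these are the diagrams singled out in \cite{Z3}. Substituting,
and using $(2j-1)!!/(2j)!=1/(2^jj!)$, we obtain (v).
\end{proof}

\end{document}
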